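\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defprop}[thm]{Definition-Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\res}{res}

\begin{document}
\title{Weight-finite modules over quantum toroidal algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple weight-finite modules over the quantum toroidal algebra attached to an affine Cartan matrix. Mounzer and Zegers treated this problem in type $\mathfrak a_1$. We show that such a module acquires a highest $\ell$-weight once the spectral parameter is restricted to a half-line, and that this single Laurent monomial determines it. In every type other than $\mathfrak a_1$, the monomials that occur are exactly the periodic points of an explicit piecewise-linear map. In the simply-laced types we find these points in closed form: they are given by sequences of regular dimension vectors of a Euclidean quiver. In type $\mathfrak a_1$, the modules of type $(1,0)$ considered by Mounzer and Zegers correspond bijectively to all the monomials on the half-line.
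\end{abstract}
\maketitle

\section{Introduction}
The theory of finite-dimensional modules over quantum affine algebras starts from a theorem of Chari and Pressley \cite{CP}: the simple ones are listed, without repetition, by their Drinfel'd polynomials. For the quantum toroidal algebras of \cite{GKV}, the same polynomials list the simple integrable highest $\ell$-weight modules \cite{Nak,H05}. Those modules, however, have positive level and infinitely many weights, unless they are trivial.

A closer analogue of finite-dimensional modules was proposed by Mounzer and Zegers \cite{MZ2}, who called an $\ell$-weight module \emph{weight-finite} when it has finitely many classical weights. Using their presentation \cite{MZ1} of the toroidal algebra of type $\mathfrak a_1$, they classified the simple weight-finite modules in that type by their highest $t$-weight spaces. These are themselves simple modules over a non-commutative algebra. Each is attached to a polynomial, but many polynomials give the same module.

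In higher rank, the results that we know of are partial. In type $A$, the Schur--Weyl duality of \cite{VV} reduces the study of the modules of small degree, relative to the rank, to the double affine Hecke algebra, whose simple modules were classified in \cite{Vas}. Explicit families in type $A$ were built in \cite{H09,FJMM,Man1,Man2}, and \cite{Man2} also has an example in type $D_4$. Recently, Freitas and Mukhin \cite{FrM} classified the locally finite modules with one-dimensional $\ell$-weight spaces over the two-parameter algebra of type $A$, for generic parameters. We know of no earlier classification, or construction, in the exceptional or non-simply-laced types.

The present paper treats all affine Cartan matrices, with no restriction on degrees or multiplicities. We cut the set of spectral parameters into two half-lines and show that the $\ell$-weights of a simple weight-finite module which are supported on the upper one have a greatest element. This monomial determines the module. Moving the cut by one step transforms it by a piecewise-linear map $\Phi$. Our main result, theorem \ref{thm:main}, states that \emph{outside type $\mathfrak a_1$, the simple weight-finite modules are in bijection with the periodic points of $\Phi$}. Periodicity can be decided by a finite computation, and non-trivial periodic points exist in every type. In the simply-laced types, theorem \ref{thm:ADE} lists all of them. The answer is expressed by aperiodic multisegments and partitions, the data that also label the regular part of Lusztig's canonical basis for an affine quiver \cite{Lus}. In type $\mathfrak a_1$, theorem \ref{thm:a1} replaces the highest $t$-weight spaces of \cite{MZ2} by an arbitrary monomial on the half-line, and the resulting list has no repetition.

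Two questions remain open. In the non-simply-laced types we have no closed formula for the set of periodic points. In type $\mathfrak a_1$ we classify the modules of type $(1,0)$, as \cite{MZ2} does. Remark \ref{rem:four} shows that the algebra without derivation has other simple weight-finite modules, and we do not classify those.

Several of our tools have precedents. The splitting of the currents according to the spectral parameter is due to Young \cite{You} and is used in \cite{MZ2}. Truncated $q$-characters come from \cite{HL}, limits of simple modules along growing strings from \cite{HJ}, and arguments on the extreme variable of a monomial from \cite{FM}. Our construction in type $\mathfrak a_1$ is a symmetrized tensor product of the vector representations of \cite{FJMM}, dualized as in the theory of Gelfand--Zeitlin modules \cite{EMV}.

Section \ref{sec:wf} recalls the algebras and their $\ell$-weights. Section \ref{sec:trunc} introduces truncated modules. In section \ref{sec:class} we state the classification theorem and prove one implication; section \ref{sec:constr} proves the other by constructing the modules. Sections \ref{sec:ADE} and \ref{sec:a1} deal with the simply-laced types and with type $\mathfrak a_1$. An appendix contains a lemma on the Serre relations.

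\subsection*{Notations and conventions}
We work over $\C$, with $q\in\C^\times$ not a root of unity. We let $\N=\{0,1,\dots\}$ and $\delta(z)=\sum_{r\in\Z}z^r$. We fix a function $\hgt:\C^\times\to\Z$, the \emph{height}, with $\hgt(1)=0$ and $\hgt(qa)=\hgt(a)+1$.

Throughout, $(c_{ij})_{i,j\in I}$ is an indecomposable affine Cartan matrix. The coprime positive integers $d_i$ make $b_{ij}=d_ic_{ij}$ symmetric, and the coprime positive integers $n_i$ satisfy $\sum_j n_jc_{ji}=0$. We set $q_i=q^{d_i}$ and $D=\max_i d_i$. \emph{Type $\mathfrak a_1$} refers to the matrix $A_1^{(1)}$. In all other types, each $d_i$ divides $D$, and for adjacent nodes one of $c_{ij},c_{ji}$ equals $-1$, so that $b_{ij}=-\max(d_i,d_j)$.

\section{Weight-finite modules over quantum toroidal algebras}\label{sec:wf}
\subsection{The quantum toroidal algebra}
\begin{defn}
The algebra $U$ is generated by the coefficients of $x_i^\pm(z)=\sum_{r\in\Z}x^\pm_{i,r}z^{-r}$ and $k_i^\pm(z)=\sum_{r\in\N}k^\pm_{i,\pm r}z^{\mp r}$, for $i\in I$. The $k^\pm_{i,\pm r}$ commute, $k^+_{i,0}k^-_{i,0}=1$, and, for $\varepsilon=\pm$,
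\begin{gather}
(z-q^{\pm b_{ij}}w)\,k_i^\varepsilon(z)x_j^\pm(w)=(q^{\pm b_{ij}}z-w)\,x_j^\pm(w)k_i^\varepsilon(z),\label{kx}\\
(z-q^{\pm b_{ij}}w)\,x_i^\pm(z)x_j^\pm(w)=(q^{\pm b_{ij}}z-w)\,x_j^\pm(w)x_i^\pm(z),\label{xx}\\
[x_i^+(z),x_j^-(w)]=\delta_{ij}\,\delta(z/w)\,\frac{k_i^+(z)-k_i^-(z)}{q_i-q_i^{-1}},\label{comm}\\
\operatorname{Sym}_{z_1,\dots,z_s}\sum_{r=0}^s(-1)^r\binom sr_{q_i}x_i^\pm(z_1)\cdots x_i^\pm(z_r)\,x_j^\pm(w)\,x_i^\pm(z_{r+1})\cdots x_i^\pm(z_s)=0,\label{serre}
\end{gather}
where $i\ne j$ and $s=1-c_{ij}$ in the last relation. We write $U^0$ and $U^\pm$ for the subalgebras generated by the $k$'s and by the $x^\pm$'s. We write $U_{[i]}^\pm$ for the subalgebra generated by the $x^\pm_{i,r}$, and $U_{[i]}$ for the one generated by $U^0$, $U_{[i]}^+$ and $U_{[i]}^-$.
\end{defn}
In type $\mathfrak a_1$, this is the toroidal algebra of \cite{MZ2}, with the central element $C^{1/2}$ set to $1$ and the derivation omitted.

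\begin{defn}
A $U$-module is \emph{weight-finite} if $U^0$ acts locally finitely and each $k^+_{i,0}$ acts semisimply with finitely many eigenvalues, all in $q_i^\Z$.
\end{defn}
For simple modules, semisimplicity is automatic, and the form of the eigenvalues is the usual normalization by a sign twist. The generalized eigenspaces of $U^0$ are the \emph{$\ell$-weight spaces}, and their non-zero elements are the \emph{$\ell$-weight vectors}.

\subsection{Sites and monomials}
A \emph{site} is a pair $p=(i,a)\in I\times\C^\times$. It has \emph{colour} $i$ and height $\hgt p=\hgt a$. We set $n_p=n_i$, $z_p=aq_i$ and $p+s=(i,aq_i^{2s})$, and we call $p+\Z$ the \emph{row} of $p$. Let $Y_p$ be the $I$-tuple of rational functions whose $i$-th entry is $(q_iz-a)/(z-q_ia)$ and whose other entries are $1$. A \emph{monomial} is a finite product $m=\prod_pY_p^{u_p(m)}$ with integer exponents. Its \emph{support} is the set of sites with $u_p(m)\neq0$. Finally, we set
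\begin{equation}\label{A}
A_p=Y_pY_{p+1}\prod_{j\ne i}\ \prod_{0\le r<|c_{ji}|}Y_{(j,\,aq_iq_j^{c_{ji}+1+2r})}^{-1}.
\end{equation}
This is the $\ell$-root usually written $A_{i,aq_i}$.

\begin{defprop}\label{local}
Let $U^0$ act locally finitely on a $U$-module $M$.
\begin{enumerate}[i.]
\item There is a unique decomposition $x_i^\pm(z)=\sum_px_p^\pm(z)$ over the sites of colour $i$, finite on each $y\in M$, such that $x_p^\pm(z)y$ is killed by a power of $z-z_p$. The coefficients of $x_p^\pm(z)$ preserve all submodules and multiply $\ell$-weights by $A_p^{\pm1}$.
\item On each finite-dimensional $U^0$-submodule, $k_i^+(z)$ and $k_i^-(z)$ are expansions of one rational function $k_i(z)$.
\item If $M$ is weight-finite, then $U_{[i]}y$ is finite-dimensional for all $i$ and $y$.
\end{enumerate}
\end{defprop}
\begin{proof}
Let $V$ be a finite-dimensional $U^0$-submodule, and let $V'$ be one containing $x^\pm_{i,0}V$. By \eqref{kx}, there are elements of $U^0$ whose commutators with $x_i^\pm(z)$ are $zx_i^\pm(z)$ and $z^{-1}x_i^\pm(z)$. Hence all $x^\pm_{i,r}$ map $V$ to $V'$, and multiplication of $x_i^\pm(z)|_V$ by $z$ is induced by an endomorphism of $\mathrm{Hom}(V,V')$. So a non-zero polynomial kills $x_i^\pm(z)|_V$. Decomposing along its roots and using \eqref{kx} gives i. Then ii follows from \eqref{comm}, and iii follows from $U_{[i]}y=U_{[i]}^-U_{[i]}^+U^0y$.
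\end{proof}
Relations \eqref{kx}--\eqref{serre} split according to the points at which the distributions are supported. We call the pieces their \emph{components}. Those of \eqref{comm} read, for $p$ of colour $i$,
\begin{equation}\label{loccomm}
[x_p^+(z),x_{p'}^-(w)]=\frac{\delta_{pp'}\,\delta(z/w)}{q_i-q_i^{-1}}\res_{\zeta=z_p}k_i(\zeta)\,\delta(z/\zeta)\frac{d\zeta}\zeta .
\end{equation}

\subsection{Strings}\label{sec:strings}
We recall the structure of a simple finite-dimensional $U_{[i]}$-module of type $1$, from \cite{CP,FR}. Its highest $\ell$-weight $m$ is a monomial in colour $i$, with non-negative exponents there. The \emph{strings} of $m$ are the maximal intervals $\{p,p+1,\dots,p+l-1\}$ of the sets $\{p:u_p(m)\geq r\}$ in the rows of colour $i$, listed for all $r\ge1$. The $\ell$-weights of the module are obtained by choosing $0\le j\le l$ for each string, independently, and multiplying $m$ by $A_{p+j}^{-1}\cdots A_{p+l-1}^{-1}$. We say that the sites $p+j,\dots,p+l-1$ of the string are \emph{lowered}. In colour $i$, the string then contributes
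$$Y_p\cdots Y_{p+j-1}\,Y_{p+j+1}^{-1}\cdots Y_{p+l}^{-1}.$$
In particular, the $\ell$-weights of a weight-finite module are monomials.

\begin{lem}\label{LR}
Let $\mathcal X$ be the set of $\ell$-weights of a sum of finite-dimensional $U_{[i]}$-modules of type $1$. Let $m\in\mathcal X$ and let $p$ have colour $i$.
\begin{enumerate}
\item[(L)] If $u_p(m)=c>0$, then $mA_p^{-c}\prod_{s\ge1}A_{p+s}^{-c_s}\in\mathcal X$ for some $c_s\in\N$.
\item[(R)] If $u_p(m)=-c<0$, then $mA_{p-1}^{c}\prod_{s\ge2}A_{p-s}^{c_s}\in\mathcal X$ for some $c_s\in\N$.
\end{enumerate}
If the eigenvalues of $k^+_{i,0}$ are of the form $q_i^r$ with $r\le N$, then $c_s=0$ for $s>N$, and $\sum_a|u_{(i,a)}(m)|\le N$.
\end{lem}
\begin{proof}
Work in a simple subquotient containing $m$. For (L), at least $c$ strings contain $p$ unlowered; lower $c$ of them as far as $p$. The proof of (R) is symmetric. The total length of the strings is at most $N$, which gives the last assertion.
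\end{proof}

We shall also use the following theorem of Hernandez \cite[\S4]{H05}, due to Nakajima \cite{Nak} in the symmetric case. \emph{If a monomial $m$ has no negative exponent, then the simple module $L(m)$ of highest $\ell$-weight $m$ is a sum of finite-dimensional $U_{[i]}$-modules, for every $i$.}

\section{Truncated modules}\label{sec:trunc}
\subsection{Modules over a set of sites}
A \emph{degree} is an integer-valued function $v$ on the sites, which vanishes at all low enough heights and at all but finitely many sites of each height, and for which the formal product $A^v=\prod_pA_p^{v_p}$ telescopes to a monomial. Degrees are ordered pointwise. We write $e_p$ for the indicator function of $p$.

\begin{defn}\label{omega}
Let $\Omega$ be a set of sites. An \emph{$\Omega$-module} is a $U^0$-module $N=\bigoplus_vN_v$ graded by degrees, together with series $x_p^\pm(z)$, for $p\in\Omega$, of operators of degree $\pm e_p$. We require that:
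\begin{itemize}
\item $N_v$ is locally finite, has the single $\ell$-weight $A^v$, and satisfies \ref{local}.ii;
\item $x_p^\pm(z)y$ is killed by a power of $z-z_p$, for every $y\in N$;
\item all the components of \eqref{kx}--\eqref{serre} involving only sites of $\Omega$ hold.
\end{itemize}
Submodules are understood to be graded. We call $N$ a \emph{highest weight} module if it is generated by a homogeneous eigenvector of $U^0$ killed by all the $x_p^+(z)$.
\end{defn}
Let $U_\Omega^\pm$ be the span of the products of coefficients of the $x_p^\pm(z)$, for $p\in\Omega$. By \eqref{kx} and \eqref{loccomm}, a homogeneous vector $y$ generates
\begin{equation}\label{tri}
U_\Omega^-U_\Omega^+U^0y=U_\Omega^+U_\Omega^-U^0y .
\end{equation}

\begin{lem}\label{layer}
Let $\Omega'\subseteq\Omega$, and let $N$ be a simple $\Omega$-module whose degrees satisfy $v_p\ge0$ for all $p\in\Omega-\Omega'$. Let $N'$ be the sum of the $N_v$ with $v_p=0$ for all these $p$, and assume that $N'$ has a maximal degree. Then $N'$ is a simple highest weight $\Omega'$-module, and its highest $\ell$-weight determines $N$ up to isomorphism and shift of grading.
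\end{lem}
\begin{proof}
Let $y\in N'$ be non-zero and homogeneous, so that $N=U_\Omega^+U_\Omega^-U^0y$. A lowering word that uses a site outside $\Omega'$ kills $N'$. A raising word that uses such a site leaves $N'$. So $y$ generates $N'$ over $\Omega'$, and $N'$ is simple. An eigenvector of maximal degree is then a highest weight vector of $N'$.

Let $N_1,N_2$ be two such modules, with highest weight vectors $y_1\in N_1'$ and $y_2\in N_2'$ of the same $\ell$-weight. Shift the gradings so that their degrees agree. The same argument, followed by \eqref{tri} for $\Omega'$, shows that the submodule of $N_1\oplus N_2$ generated by $(y_1,y_2)$ is one-dimensional in that degree. It is therefore the graph of an isomorphism.
\end{proof}
Taking $\Omega'=\Omega$, we see that a simple highest weight $\Omega$-module is determined by its highest $\ell$-weight.

\subsection{Cuts}
\emph{From here until the end of section \ref{sec:ADE}, we exclude type $\mathfrak a_1$.} Let $p$ have colour $i$ and let $j$ be adjacent to $i$. The variables of colour $j$ in $A_p$ then have heights
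\begin{equation}\label{shape}
\hgt p+\min(d_i,d_j)+2d_jr,\qquad 0\le r<|c_{ji}|.
\end{equation}
These lie strictly between $\hgt p$ and $\hgt(p+1)$, symmetrically about the midpoint. Solving by increasing height, we can write each monomial $m$ as $A^{v(m)}$ for a unique degree $v(m)$. Degrees and $\ell$-weights thus carry the same information. We write $m'\le m$ when $m/m'$ is a finite product of $A_p$'s.

A \emph{cut} is a set consisting of all the sites of height $>t$ and some of those of height $t$, for some $t\in\Z$. A monomial $m$ is supported in a cut if and only if $v(m)$ is.

\begin{prop}\label{Lomega}
For every cut $\Omega$ and every monomial $m$ supported in $\Omega$, there is a unique simple highest weight $\Omega$-module $L_\Omega(m)$ of highest $\ell$-weight $m$.
\end{prop}
\begin{proof}
Let $K$ exceed the heights in the support of $m$, and set $\Omega_K=\{p\in\Omega:\hgt p\le K\}$. In each row where $m$ has a negative exponent, take the product $Y_pY_{p+1}\cdots Y_{p'}$, where $p$ is the first site of that row in $\Omega$ and $\hgt p'>K$. Multiplying $m$ by powers of these products, we obtain a monomial $m^+$ with no negative exponent. The only zero and pole of such a product are $z_{p-1}$ and $z_{p'}$. So the entries $r_i(z)$ of $m/m^+$ are regular and non-zero at $z_{p''}$, for every $p''\in\Omega_K$ of colour $i$.

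In $L(m^+)$, consider the sum of the spaces of $\ell$-weight $m^+A^{-\mu}$, with $\mu$ supported in $\Omega_K$. Any of its non-zero vectors can be raised to the highest one, and only sites of $\Omega_K$ can be used to do so. It is therefore a simple $\Omega_K$-module. Replace $k_i(z)$ by $r_i(z)k_i(z)$, and $x_p^+(z)$ by $r_i(z)x_p^+(z)$ for $p$ of colour $i$, expanding $r_i$ at $z_p$. This preserves all the components of the relations. We obtain a simple $\Omega_K$-module $L_{\Omega_K}(m)$ of highest $\ell$-weight $m$.

By uniqueness, $L_{\Omega_K}(m)$ is the $\Omega_K$-submodule of $L_{\Omega_{K+1}}(m)$ generated by the highest weight vector. We let $L_\Omega(m)$ be the union of these modules.
\end{proof}
We write $L_t(m)$ when $\Omega$ is the set of all sites of height $\ge t$.

\subsection{Moving the cut}
\begin{defn}
A monomial $m$ supported at heights $\ge t$ is \emph{admissible at $t$} if its exponents are non-negative in every row that meets height $t$. In that case we set
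$$\Phi_t(m)=m\prod_{\hgt p=t}\ \prod_{s\ge0}A_{p+s}^{-\min(u_p(m),\,u_{p+1}(m),\,\dots,\,u_{p+s}(m))}.$$
\end{defn}
In words, $\Phi_t$ completely lowers the strings that begin at height $t$. The result is supported at heights $\ge t+1$.

\begin{prop}\label{move}
Let $m$ be admissible at $t$.
\begin{enumerate}[i.]
\item The $\ell$-weights of $L_t(m)$ have non-negative exponents at height $t$. They satisfy \textup{(L)} at every site whose row meets height $t$.
\item The $\ell$-weight spaces of $L_t(m)$ supported at heights $\ge t+1$ span a copy of $L_{t+1}(\Phi_t(m))$.
\end{enumerate}
\end{prop}
\begin{proof}
We treat one row at a time. Let $\Omega$ be a cut of lowest height $t$, and let $p\in\Omega$ have height $t$ and colour $i$. Let $m$ be supported in $\Omega$, with non-negative exponents in the row of $p$.

Let $mA^{-\mu}$ be an $\ell$-weight of $L_\Omega(m)$. Choose $K$ above the supports of $\mu$ and of all the $mA^{-\mu'}$ with $0\le\mu'\le\mu$. Form $m^+$ as in proposition \ref{Lomega}; it agrees with $m$ in the row of $p$. Then $m^+A^{-\mu}$ occurs in a simple $U_{[i]}$-subquotient of $L(m^+)$, whose highest $\ell$-weight is $m^+A^{-\mu'}$ for some $0\le\mu'\le\mu$. Its strings in the row of $p$ lie in $\Omega_K$, so lowering them produces $\ell$-weights of the truncation. None of them contains $p-1$, so $u_p(mA^{-\mu})\ge0$. This proves i.

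For these $\ell$-weights we have $v_p=u_p\ge0$. Those obtained from $m$ using only sites in the row of $p$ are the ones prescribed by the strings of $m$, because the highest vector of $L(m^+)$ generates a simple $U_{[i]}$-module. Among them, $u_p=0$ holds exactly when all the strings containing $p$ are completely lowered. Let $m'$ be obtained by lowering these strings and no others. Then $m'$ is maximal among all the $\ell$-weights with $u_p=0$. By lemma \ref{layer}, the corresponding spaces span $L_{\Omega-\{p\}}(m')$.

By \eqref{shape}, passing from $m$ to $m'$ changes no exponent in the other rows meeting height $t$. Indeed, the heights in \eqref{shape} are congruent to $t+d$ modulo $2d$, where $d=\min(d_i,d_j)$. We can therefore remove in turn the finitely many sites of height $t$ with $u_p(m)>0$. At the other sites of height $t$, the exponent $u_p$ vanishes on all $\ell$-weights. This proves ii.
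\end{proof}

\section{The classification theorem}\label{sec:class}
\subsection{A positivity property of $\ell$-weights}
For a monomial $m$, an integer $k$ and a function $\varphi:\Z\to\mathbb R$, we set
$$\lambda_k(m)=\sum_{\hgt p\le k}n_pu_p(m),\qquad \langle m,\varphi\rangle=\sum_pn_pu_p(m)\varphi(\hgt p).$$
The \emph{level} of $m$ is $\langle m,1\rangle$, and its \emph{first moment} is $\langle m,\mathrm{id}\rangle$. By \eqref{shape} and the identity $\sum_{j\ne i}n_j|c_{ji}|=2n_i$,
\begin{equation}\label{convex}
\langle A_p,\varphi\rangle=0,\quad \ge0,\quad >0\qquad\text{for $\varphi$ affine, convex, strictly convex, respectively.}
\end{equation}

\begin{prop}\label{pos}
Let $\mathcal X$ be a set of monomials that satisfies \textup{(L)} at every site. The following are equivalent.
\begin{enumerate}[(a)]
\item Every $m\in\mathcal X$ has non-negative exponents at the lowest height of its support.
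\item For all $m\in\mathcal X$ and $k\in\Z$, we have $\lambda_k(m)\ge\sum_{\hgt p=k}n_p\max(u_p(m),0)$.
\end{enumerate}
They imply that each $m\in\mathcal X$ lies above elements of $\mathcal X$ supported at arbitrarily large heights, and hence that $v(m)\ge0$. They hold when $\mathcal X$ is the set of $\ell$-weights of a weight-finite module.
\end{prop}
\begin{proof}
Applying (L) at $p$ replaces $u_p$ by $0$ and changes no other exponent at heights $\le\hgt p$. Applying it at all sites of height $k$ with positive exponent, we see that (b) is equivalent to the inequalities $\lambda_k\ge0$ on $\mathcal X$. Clearly (b) implies (a).

Assume (a). Applying (L) repeatedly at the lowest height, we find, for any $K$, an element $m'\le m$ of $\mathcal X$ supported at heights $\ge K$. In particular $v(m)\ge v(m')$, and $v(m')$ vanishes below height $K$; so $v(m)\ge0$. With $\varphi_K(h)=\max(K-h,0)$, \eqref{convex} gives $\langle m,\varphi_K\rangle\ge\langle m',\varphi_K\rangle=0$ for every $m\in\mathcal X$.

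Now fix $m$ and $k<K$, and apply (L) to all the positive exponents at heights $k+1,\dots,K$ in turn. The result $m''$ agrees with $m$ at heights $\le k$ and has no positive exponent at heights $k+1,\dots,K$. Hence
$$0\le\langle m'',\varphi_K\rangle\le\sum_{\hgt p\le k}n_pu_p(m)(K-\hgt p).$$
Dividing by $K$ and letting $K\to\infty$ gives $\lambda_k(m)\ge0$. This proves (b).

Finally, let $\mathcal X$ come from a weight-finite module, let $N$ be as in lemma \ref{LR} for all colours, and suppose that $\lambda_k(m)<0$. Applying (R) at $p$ replaces $u_p$ by $0$ and otherwise changes only exponents at heights in $[\hgt p-2DN,\hgt p)$. Apply it to all the negative exponents at heights $k,k-1,\dots,h+1$ in turn. Write the resulting $\ell$-weight as $m'_hm''_h$, where $m'_h$ is its part at heights $\le h$.

The later steps do not change the exponents at heights $>h$, and $\sum_p|u_p|$ is bounded on $\mathcal X$. So $m''_h$ is constant for $h\ll0$. By \eqref{convex}, the level $\ell$ and the first moment of $m'_h$ are then constant too. Moreover $\ell\le\lambda_k(m)<0$, because the exponents left at heights in $(h,k]$ are non-negative. But for $h\ll0$ the monomial $m'_h$ is supported at heights in $[h-2DN,h]$, so its first moment is $\ell h+O(1)$. This is a contradiction.
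\end{proof}

For a monomial of level zero, we set
$$H(m)=\sum_k\lambda_k(m)=-\langle m,\mathrm{id}\rangle,\qquad G_t(m)=\sum_k(k-t)\lambda_k(m)=-\Big\langle m,\ h\mapsto\tbinom{h-t}2\Big\rangle .$$
By \eqref{convex}, multiplication by $A_p$ preserves $H$ and strictly decreases $G_t$. Summing (b) over $k$ gives
\begin{equation}\label{bound}
\tfrac12\sum_pn_p|u_p(m)|=\sum_pn_p\max(u_p(m),0)\le H(m).
\end{equation}
All the $\ell$-weights of a weight-finite module have level zero. Indeed, its weights form a finite set stable under the affine Weyl group, and a weight of non-zero level has an infinite orbit.

\subsection{Highest $\ell$-weights on a half-line}
Let $\theta$ be the shift $Y_{(i,a)}\mapsto Y_{(i,qa)}$, and set $\Phi=\theta^{-1}\circ\Phi_0$. This map sends monomials admissible at $0$ to monomials supported at heights $\ge0$.

\begin{defn}
A monomial $m$ supported at heights $\ge0$ is \emph{periodic} if all its iterates under $\Phi$ are defined and $\Phi^T(m)=m$ for some $T>0$.
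\end{defn}

\begin{thm}\label{thm:main}
Let the Cartan matrix be of any affine type other than $A_1^{(1)}$.
\begin{enumerate}[i.]
\item Let $M$ be a simple weight-finite module. Its $\ell$-weights supported at heights $\ge0$ have a greatest element $m(M)$. This monomial is periodic and determines $M$ up to isomorphism.
\item Every periodic monomial is $m(M)$ for some simple weight-finite module $M$.
\end{enumerate}
\end{thm}
\begin{proof}[Proof of part i]
Let $M^{\ge t}$ be the sum of the $\ell$-weight spaces supported at heights $\ge t$. By proposition \ref{pos}, it is non-zero, all the degrees of $M$ are non-negative, and $G_t$ takes values in $\N$ on the $\ell$-weights of $M^{\ge t}$. An $\ell$-weight $m_t$ minimizing $G_t$ is maximal. By lemma \ref{layer}, $M^{\ge t}\cong L_t(m_t)$, and $m(M)=m_0$ determines $M$.

We claim that $m_t$ is admissible at $t$. Let $p$ have height $t$ and colour $i$, and choose a simple $U_{[i]}$-subquotient of $M$ containing $m_t$. Lowering completely all its strings in the row of $p$ gives an $\ell$-weight $m'\le m_t$. Since $0\le v(m')\le v(m_t)$, it is supported at heights $\ge t$. By \ref{pos}(a), we have $u_{p-s}(m')\ge0$ for all $s\ge0$. A string beginning at $p-s$, with $s\ge1$, would give $u_{p-s+1}(m')<0$. So all these strings lie at heights $\ge t$. Raising them completely gives an $\ell$-weight of $M^{\ge t}$ above $m_t$, which must be $m_t$ itself. The claim follows.

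Proposition \ref{move} now gives $m_{t+1}=\Phi_t(m_t)$. In other words, $\Phi(m(M))=m(M')$, where $M'$ is the twist of $M$ by the automorphism $z\mapsto qz$ of $U$.

Let $H$ be the common value of $H(m)$ on the $\ell$-weights of $M$. By \eqref{bound}, we may take $N=H$ in lemma \ref{LR}. If $u_p(m_0)<0$, then (R) gives a larger $\ell$-weight, which cannot be supported at heights $\ge0$. So $\hgt p<2DH$. At the top height $k$ of the support of $m_0$ we have $\lambda_k=0$, so \ref{pos}(b) forbids positive exponents there. Hence
\begin{equation}\label{box}
m(M)\text{ is supported at heights in }[0,2DH),\qquad\sum_pn_p|u_p(m(M))|\le2H .
\end{equation}
The map $\Phi$ preserves $H$ and introduces no new coset of $q^\Z$. The orbit of $m(M)$ is therefore finite. Twisting is injective on isomorphism classes, so $m(M)$ is periodic.
\end{proof}
Part ii is proved in the next section.

\begin{rem}
The bounds \eqref{box} make the criterion effective. Given $m$ of level zero, iterate $\Phi$ until it is undefined, or \eqref{box} fails, or a monomial is repeated. One of these happens after finitely many steps, and $m$ is periodic exactly when the orbit has come back to $m$.
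\end{rem}

\section{Construction of the modules}\label{sec:constr}
\begin{proof}[Proof of theorem \ref{thm:main}.ii]
Let $m$ be periodic, of period $T$. Set $m_t=\theta^t\Phi^t(m)$ for all $t\in\Z$, the negative powers being defined by periodicity. Then $m_t$ is admissible at $t$, and $m_{t+1}=\Phi_t(m_t)$. The monomials $m$ and $m_T=\theta^Tm$ differ by a product of $A_p$'s, so they have the same first moment. Hence $m$ has level zero.

Proposition \ref{move} gives inclusions $L_{t+1}(m_{t+1})\subseteq L_t(m_t)$. Let $M$ be the union of these spaces as $t\to-\infty$. It is a simple module over the set of all sites, and its part supported at heights $\ge t$ is $L_t(m_t)$.

Every row meets arbitrarily low heights. By proposition \ref{move}.i, the $\ell$-weights of $M$ therefore satisfy (L) at every site, as well as \ref{pos}(a). So they satisfy \ref{pos}(b) and \eqref{bound}. Thus each $k^+_{i,0}$ has finitely many eigenvalues on $M$.

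It remains to show that the sums $x_i^\pm(z)=\sum_px_p^\pm(z)$ are finite on each vector $y$, say of $\ell$-weight $m'$. If $\hgt p$ is large or small enough, then $\lambda_k(m')=0$ for $\hgt p\le k<\hgt(p+1)$. In that case,
$$\lambda_{\hgt p}(m'A_p^{-1})=\lambda_{\hgt(p+1)-1}(m'A_p)=-n_p<0,$$
so $x_p^\pm(z)y=0$. The remaining heights form a finite interval. There we may compute in one of the modules $L_{\Omega_K}$ of proposition \ref{Lomega}. That module is a rescaled subspace of a $U$-module, so only finitely many $x_p^\pm(z)$ act non-trivially on $y$.

Summing the components of the relations now makes $M$ a $U$-module. It is weight-finite, it is simple by \ref{local}.i, and $m(M)=m$.
\end{proof}

\begin{cor}
In every type covered by theorem \ref{thm:main}, there are infinitely many simple weight-finite modules whose spectral parameters lie in $q^\Z$.
\end{cor}
\begin{proof}
Fix $l\ge1$. For $p=(i,a)$, let $R_p=\prod_sY_{p+s}$ and $B_p=\prod_sA_{p+s}$, both over $0\le s<lD/d_i$. By \eqref{shape}, $B_p$ is the product of $R_pR_{p+1}$ and, for each $j\ne i$, of $|c_{ij}|$ factors $R_{(j,aq^e)}^{-1}$ with $0<e<2d_j$. Consider the formal product
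$$m_t=\prod_{i\in I}\prod_{k\ge t}B_{(i,q^k)}^{n_i}.$$
The exponent of $R_{(j,q^h)}$ in it is $n_j$ for $h=t$, and $\sum_in_ic_{ij}=0$ for $h\ge t+2d_j$. So $m_t$ is a monomial, whose part in the row of $(j,q^t)$ is $R_{(j,q^t)}^{n_j}$. Hence $\Phi_t(m_t)=m_{t+1}=\theta m_t$, and $m_0$ is a fixed point of $\Phi$. Different values of $l$ give different fixed points.
\end{proof}

\section{The simply-laced types}\label{sec:ADE}
In this section the Cartan matrix is of type $A_n^{(1)}$ with $n\ge2$, $D_n^{(1)}$ or $E_n^{(1)}$. All $d_i$ equal $1$, and $A_{(i,a)}=Y_{(i,a)}Y_{(i,aq^2)}\prod_{j\sim i}Y_{(j,aq)}^{-1}$, where $j\sim i$ denotes adjacency.

\begin{defn}
Let $\mathcal W$ be the monoid of functions $w:I\times\Z\to\N$ such that
$$w_{i,k-1}+w_{i,k+1}=\sum_{j\sim i}w_{j,k}\qquad\text{for all }i,k.$$
For $w\in\mathcal W$, $c\in\C^\times$ of height $0$, $l\ge1$ and $t\in\Z$, we set
$$m_t(w,c,l)=\prod_{s=0}^{l-1}\prod_{i\in I}Y_{(i,\,cq^{t+2s})}^{\,w_{i,t}}\,Y_{(i,\,cq^{t+2s+1})}^{-w_{i,t-1}} .$$
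\end{defn}

\begin{thm}\label{thm:ADE}
The simple weight-finite modules are in bijection with the families $(w^{c,l})$ of elements of $\mathcal W$, almost all zero, indexed by $c\in\C^\times$ of height $0$ and $l\ge1$. The module $M$ attached to such a family has
$$m(M)=\prod_{c,l}m_0(w^{c,l},c,l).$$
\end{thm}
\begin{proof}
Given a family, set $m_t=\prod_{c,l}m_t(w^{c,l},c,l)$. In each row meeting height $t$, its exponents are non-negative and non-increasing from height $t$ on. So $\Phi_t$ lowers all the strings in these rows, and the equation defining $\mathcal W$ gives $\Phi_t(m_t)=m_{t+1}$.

For $w\in\mathcal W$, the function $k\mapsto\sum_in_iw_{i,k}$ is affine and non-negative on $\Z$, hence constant. So $w$ is bounded. Being a solution of an invertible recursion, it is periodic in $k$. Therefore $m_0$ is periodic. The differences of consecutive exponents in the rows of $m_0$ recover $w^{c,l}_{i,0}$ and $w^{c,l}_{i,-1}$, hence the whole family.

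Conversely, let $M$ be simple and weight-finite, and let $m_t$ and $H$ be as in the proof of theorem \ref{thm:main}.i. Here $G_t(mA_p^{-1})=G_t(m)+n_p$, and $G_{t+1}=G_t-H$. Consequently
$$G_{t+1}(m_{t+1})-G_t(m_t)=-H+\sum_{\hgt p=t}\ \sum_{s\ge0}n_p\min\big(u_p(m_t),\dots,u_{p+s}(m_t)\big).$$
By \eqref{bound}, the right-hand side is at most $0$. Since $G_t(m_t)$ is periodic in $t$, it is always $0$. Equality forces each minimum to equal $u_{p+s}(m_t)$. Thus the integers
$$w^{c,l}_{i,t}=u_{(i,\,cq^{t+2l-2})}(m_t)-u_{(i,\,cq^{t+2l})}(m_t)$$
are non-negative, and $\Phi_t$ lowers every string in the rows meeting height $t$. It follows that $u_{p+1}(m_t)=-u_p(m_{t-1})$ for every $p$ in a row meeting height $t-1$. So $m_t$ is given by the product formula above, for every $t$. Comparing exponents in $m_{t+1}=\Phi_t(m_t)$ shows that $w^{c,l}\in\mathcal W$. Theorem \ref{thm:main} completes the proof.
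\end{proof}

The monoid $\mathcal W$ is classical. Suppose first that the diagram is bipartite. A function $w$ then splits into two independent halves, according to the parity of $k$ on one of the two classes of nodes. Each half is determined by one vector $\beta\in\Z^I$. Its successive slices are obtained from $\beta$ by applying, alternately, the products of the simple reflections in the two classes.

All these slices are non-negative if and only if $\beta$ is the dimension vector of a regular representation of the Euclidean quiver with alternating orientation. Indeed, reflection functors preserve regular representations. Conversely, non-negativity means that a general representation of dimension $\beta$ never acquires a simple summand at a sink or a source under these functors. It then has no preprojective or preinjective summand.

By \cite{DR}, the simple regular representations have dimension vectors $\beta_\infty=(n_i)_{i\in I}$ and $\beta_{r,s}$. Here $r$ labels the exceptional tubes and $s$ runs through $\Z/e_r\Z$, where $e_r$ is the rank of the tube. The only relations among them are $\sum_s\beta_{r,s}=\beta_\infty$. So each regular dimension vector is uniquely of the form $\nu\beta_\infty+\sum_{r,s}\nu_{r,s}\beta_{r,s}$, with coefficients in $\N$ and $\min_s\nu_{r,s}=0$ for every $r$. When the diagram is an odd cycle, $\mathcal W$ is one such half for its double cover.

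Recall that an \emph{aperiodic multisegment of rank $e$} is a finitely supported family $\nu_{s,l}\in\N$, with $s\in\Z/e\Z$ and $l\ge1$, such that $\min_s\nu_{s,l}=0$ for every $l$. We have proved the following.

\begin{cor}
The simple weight-finite modules are in bijection with the finitely supported maps that assign to each element of $\C^\times/q^{2\Z}$ a partition, and one aperiodic multisegment of each of the ranks
$$\begin{array}{c|ccccc}
\text{type}&A_{2e-1}^{(1)}&D_n^{(1)}&E_6^{(1)}&E_7^{(1)}&E_8^{(1)}\\ \hline
\text{ranks}&e,\,e&2,\,2,\,n-2&2,\,3,\,3&2,\,3,\,4&2,\,3,\,5
\end{array}$$
In type $A_n^{(1)}$ with $n$ even, the same holds with $\C^\times/q^\Z$ and the ranks $n+1,\,n+1$.
\end{cor}

\section{Type $\mathfrak a_1$}\label{sec:a1}
Let now $I=\{0,1\}$, and write $\bar p=(1-i,a)$ for $p=(i,a)$. Formula \eqref{A} becomes $A_p=Y_pY_{p+1}Y_{\bar p}^{-1}Y_{\bar p+1}^{-1}$. Thus $A_pA_{\bar p}=1$, and an $\ell$-weight no longer determines a degree.

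As in \cite{MZ2}, a module is of \emph{type $(1,0)$} if $k_0^\pm(z)k_1^\pm(z)$ acts as $1$. If it is weight-finite, its $\ell$-weights are then monomials in the variables $Z_a=Y_{(1,a)}Y_{(0,a)}^{-1}$. The \emph{ray} from $p$ is the sequence $p,\ \bar p+1,\ p+2,\ \bar p+3,\dots$, and the \emph{line} through $p$ is its two-sided extension. The indicator function $\eta_p$ of the ray is a degree, with $A^{\eta_p}=Y_pY_{\bar p}^{-1}$.

\subsection{The grading of a simple module}
Consider a weight-finite module of type $(1,0)$, and let $n$ be the largest integer such that $q^n$ is an eigenvalue of $k_{1,0}^+$. A \emph{top vector} is an $\ell$-weight vector with that eigenvalue. It is killed by $x_1^+(z)$ and $x_0^-(z)$, and its $\ell$-weight has the form $Z_{a_1}\cdots Z_{a_n}$. We call the $a_r$ its \emph{points}, and $\sum_r\eta_{(1,a_r)}$ its \emph{normal degree}.

\begin{lem}\label{top}
Let $N$ be a weight-finite module of type $(1,0)$, graded as in definition \ref{omega}, and generated by a homogeneous top vector $y$ of normal degree. Let $h$ be the sum of the indicator functions of the lines through the $(1,a_r)$, where the $a_r$ are the points of $y$. Then:
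\begin{enumerate}[i.]
\item all the degrees of $N$ satisfy $0\le v\le h$;
\item for every $t$, some degree of $N$ vanishes at all heights $<t$;
\item every homogeneous top vector has normal degree.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1.} Let $y'$ be a homogeneous top vector whose points have heights $\ge t$. We claim that $x_p^-(z)$ kills $U^-U^0y'$ whenever $\hgt p<t$. Write $\nu$ for degrees relative to that of $y'$.

First, the degrees of $U_{[i]}^+U^0y'$ satisfy $\nu_p=0$ for $\hgt p<t-2$. This is trivial for $i=1$. For $i=0$, that space is a $U_{[0]}$-module on which $\nu\ge0$. The lowest $\ell$-weight of any composition factor has no positive exponent of colour $0$. So, in each row, its first site with $\nu_p>0$ must sit at a point of $y'$. That $\ell$-weight is therefore supported at heights $\ge t$, and the strings of the factor lie at heights $\ge t-2$, as required.

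Now let $w$ be a homogeneous vector obtained from $U^0y'$ by lowering at sites of height $\ge t$. Let $p$ have colour $i$ and height $<t$. The highest degree $\nu$ of a composition factor of $U_{[i]}w$ occurs in $U_{[i]}^+U^0w$. By \eqref{loccomm} and the previous paragraph, $\nu_{p-1}=\nu_{\bar p}=\nu_{\bar p-1}=0$. The highest $\ell$-weight of the factor thus has $u_p=\nu_p$, so that exactly $\nu_p$ of its strings contain $p$. Hence $\nu_p\ge0$ throughout $U_{[i]}w$, and $x_p^-(z)w=0$. The claim follows by induction on the length of words.

\emph{Step 2.} Let $y'$ be a homogeneous top vector, with points $a'_r$. By section \ref{sec:strings}, the vector $(x^-_{1,0})^ny'$ is homogeneous, its degree being that of $y'$ minus $\sum_re_{(1,a'_r)}$. It generates the same submodule as $y'$. Applying $(x^-_{0,0})^n$ to it gives a homogeneous top vector with points $q^4a'_r$. This process can be reversed, using raising operators. We get generators $y'_j$ of $Uy'$, for $j\in\Z$, with points $q^{4j}a'_r$. The difference $\kappa$ between their degree and their normal degree does not depend on $j$. For $y'=y$, this proves ii.

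\emph{Step 3.} We have $N=U^+U^-U^0y_j$ for every $j$. Letting $j\to+\infty$ and using step 1 gives $v\ge0$ on $N$. The automorphism $x_i^\pm(z)\mapsto x_{1-i}^\mp(1/z)$, $k_i^\pm(z)\mapsto k_{1-i}^\mp(1/z)$ of $U$ reverses the lines and exchanges the roles of $v$ and $h-v$. So $v\le h$ as well, which proves i.

Finally, let $y'$ be any homogeneous top vector, and let $h'$ be the sum of its $n$ lines. The degree of $y'_j$ tends pointwise to $\kappa$ as $j\to+\infty$, and to $h'+\kappa$ as $j\to-\infty$. Hence $\kappa\ge0$ and $h'+\kappa\le h$. Since $h$ and $h'$ are both sums of $n$ lines, $\kappa=0$.
\end{proof}

Suppose in addition that every non-zero homogeneous vector of $N$ is sent to a top vector by some homogeneous operator, that is, by a product of elements of $U^0$ and of coefficients of the $x_p^\pm(z)$. Then
\begin{equation}\label{meets}
\text{every non-zero $U$-submodule of $N$, graded or not, contains a homogeneous top vector.}
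\end{equation}
Indeed, take a non-zero vector of the submodule, and apply an operator that sends one of its homogeneous components to a top vector. The components stay in distinct degrees, so the result has a non-zero projection on some top $\ell$-weight space. That projection is homogeneous by lemma \ref{top}.iii.

\begin{prop}\label{graded}
A simple weight-finite module $M$ of type $(1,0)$ has a unique grading in which all top vectors are homogeneous of normal degree.
\end{prop}
\begin{proof}
Let $y$ be a top vector, of normal degree $\eta$. For each degree $v$ that differs from $\eta$ at finitely many sites, take a copy of the $\ell$-weight space of $M$ of $\ell$-weight $A^v$. Let $x_p^\pm(z)$ act as in $M$, while shifting $v$ by $\pm e_p$. The direct sum of these copies is a graded $U$-module that maps to $M$. Let $N$ be the submodule generated by the copy of $y$ in degree $\eta$.

The map $N\to M$ is onto and is injective on each $N_v$. Since $M$ is simple, \eqref{meets} applies to $N$, so the kernel is zero. Uniqueness holds because $y$ generates $M$.
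\end{proof}

\subsection{The classification}
\begin{thm}\label{thm:a1}
Let $M$ be a simple weight-finite module of type $(1,0)$. Its degrees vanishing at all negative heights have a greatest element $v$; set $m(M)=A^v$. Then $M\mapsto m(M)$ is a bijection from the set of isomorphism classes of such modules onto the set of all Laurent monomials in the $Z_a$ with $\hgt a\ge0$.
\end{thm}
\begin{proof}
By lemma \ref{top}, there are degrees vanishing at negative heights. They are bounded above by $h$, and at heights $\ge0$ they differ from $h$ at finitely many sites. So one of them is maximal. Lemma \ref{layer} shows that it is the greatest, and that $m(M)$ determines $M$. It remains to prove surjectivity.

\emph{An action on symmetric functions.} Fix $n$. Let $R$ be the direct sum, over all splittings of $n$ variables into two sets $\ba$ and $\bb$, one splitting for each size of $\ba$, of the spaces of Laurent polynomials $f(\ba;\bb)$ symmetric in each set. With $\phi_a(z)=(qz-a)/(z-qa)$, define
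\begin{align*}
(f\cdot k_1^\pm(z))(\ba;\bb)&=f(\ba;\bb)\prod_{a\in\ba}\phi_a(z)\prod_{b\in\bb}\phi_b(z)^{-1},\\
(f\cdot x_1^-(z))(\ba;\bb)&=\sum_{a\in\ba}\delta\Big(\frac z{qa}\Big)\prod_{a'\in\ba-a}\phi_{a'}(qa)\ f(\ba-a;\ \bb\cup q^2a),\\
(f\cdot x_1^+(z))(\ba;\bb)&=\sum_{b\in\bb}\delta\Big(\frac{qz}b\Big)\prod_{b'\in\bb-b}\phi_{b'}(b/q)^{-1}\,f(\ba\cup q^{-2}b;\ \bb-b),
\end{align*}
where the first line is expanded in $z^{\mp1}$. The currents of colour $0$ are given by the same formulas, with the roles of $\ba$ and $\bb$ exchanged.

Write $f$ in terms of power sums. This gives a Laurent polynomial $F(\zeta)$, with coefficients in $R$, such that $F(b)=f(\ba\cup q^{-2}b;\bb-b)$ for each $b\in\bb$. Then
\begin{equation}\label{residue}
f\cdot x_1^+(z)=\frac1{q^{-1}-q}\sum_{\zeta_0\ne0,\infty}\ \res_{\zeta=\zeta_0}\ \delta\Big(\frac{qz}\zeta\Big)F(\zeta)\prod_{b\in\bb}\frac{q^{-1}\zeta-qb}{\zeta-b}\,\frac{d\zeta}\zeta .
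\end{equation}
The other currents have similar expressions. In particular, all these operators preserve $R$.

We check the relations at points $(\ba;\bb)$ in general position. Relation \eqref{kx} follows from \eqref{A}. The terms of \eqref{comm} in which one variable moves and comes back give the partial fraction expansion of $k_i(z)$. The terms of \eqref{xx} in which one variable moves twice are killed by the linear prefactors. The terms in which two different variables move agree by the identities
\begin{gather*}
\phi_a(b/q)^{-1}=\phi_b(qa),\qquad \phi_{q^2a}(b/q)^{-1}=\phi_{q^{-2}b}(qa),\\
(b-q^2a)\,\phi_a(qb)=(q^2b-a)\,\phi_b(qa),\qquad (b-q^2a)\,\phi_{q^2a}(qb)=q(b-a).
\end{gather*}
Lemma \ref{lem:serre} gives \eqref{serre}. So $R$ is a right $U$-module.

Let $R^\circ$ be the space of linear forms on $R$ that factor through finite jets at finitely many points $(\ba;\bb)$. Give the forms supported at $(\ba;\bb)$ the degree
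$$\sum_{a\in\ba}\eta_{(1,a)}+\sum_{b\in\bb}\eta_{(0,b)}\ \ge\ 0 .$$
By \eqref{residue} and its analogues, $R^\circ$ is a graded left $U$-module. It is weight-finite and of type $(1,0)$.

\emph{Choice of a point.} Let $m$ be a monomial in the $Z_a$ with $\hgt a\ge0$. We can write $m=\prod_{a\in\ba}Z_a\prod_{b\in\bb}Z_b^{-1}$, where $\ba$ and $\bb$ are unions, with multiplicities, of progressions $c,q^2c,\dots,q^{2l}c$ with $\hgt c\in\{0,1\}$. Let $\ev\in R^\circ$ be evaluation at this point. It is an eigenvector of $\ell$-weight $m$, and its degree vanishes at negative heights.

At this point, the product in \eqref{residue} telescopes along each progression, and has poles only at the initial terms $c$. These correspond to the sites $(1,q^{-2}c)$, of negative height. The same holds in colour $0$. Hence $x_p^+(z)\,\ev=0$ whenever $\hgt p\ge0$.

Let $M$ be a quotient of $U\ev$ by a maximal graded submodule. Shift its grading so that some homogeneous top vector has normal degree. By \eqref{meets}, $M$ is simple as a $U$-module. At each site of negative height, the degree of $\ev$ is the smallest that occurs in $M$. By lemma \ref{top}, that smallest value is $0$ after the shift. Since $\ev$ is killed by the $x_p^+(z)$ with $\hgt p\ge0$, lemma \ref{layer} shows that $m(M)=m$.
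\end{proof}

\begin{rem}\label{rem:four}
In \cite{MZ2}, where the algebra contains a derivation, simple weight-finite modules are stated to be of type $(1,0)$ up to sign twists. For $U$, this is not so. Take four vectors $y_0,y_1,y_2,y_3$. Let the currents of colour $1$ act on $y_0,y_1,y_2$ as on the successive weight vectors of the three-dimensional module with string $Y_{(1,1)}Y_{(1,q^2)}$, and trivially on $y_3$. Let those of colour $0$ act in the same way on $y_2,y_3,y_0$, with string $Y_{(0,1)}Y_{(0,q^2)}$, and trivially on $y_1$.

Relation \eqref{kx} holds by \eqref{A}. The only non-zero products of two $x$-currents of different colours are $x_0^\pm(z)x_1^\pm(w)y_1$ and $x_1^\pm(z)x_0^\pm(w)y_3$. They are killed by $z-q^{\mp2}w$, so \eqref{xx} and \eqref{comm} hold. With lemma \ref{lem:serre}, we get a simple four-dimensional module. On $y_1$, the series $k_0^\pm(z)k_1^\pm(z)$ acts by the non-constant function $\phi_1(z)/\phi_{q^4}(z)$.
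\end{rem}

\appendix
\section{A lemma about the Serre relations}
The following argument is well known; compare \cite[\S10]{Nak}.

\begin{lem}\label{lem:serre}
Suppose that operators on a vector space satisfy all the defining relations of $U$ except possibly \eqref{serre}. Suppose also that each $k^+_{i,0}$ is semisimple with finitely many eigenvalues, all in $q_i^\Z$. Then \eqref{serre} holds.
\end{lem}
\begin{proof}
By symmetry we may take the upper signs. Pairing the left-hand side of \eqref{serre} with a Laurent polynomial $g(z_1,\dots,z_s,w)$, symmetric in the $z$'s, gives an operator $S(g)$.

The operators $x^\pm_{i,0}$ are nilpotent, so the adjoint action of the copy of $U_{q_i}(\mathfrak{sl}_2)$ that they generate with $k^\pm_{i,0}$ is integrable. For this action, $x^+_{j,r}$ is a lowest weight vector of weight $c_{ij}$. It is therefore killed by the $s$-th power of $\mathrm{ad}\,x^+_{i,0}$. This says that $S(w^r)=0$ for all $r\in\Z$.

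By \eqref{kx}, taking the commutator of $S(g)$ with a coefficient of $\log\big(k_i^\pm(z)/k^\pm_{i,0}\big)$ multiplies $g$ by $\alpha_e(z_1^e+\dots+z_s^e)+\beta_ew^e$, with $\alpha_e\ne0$. Every $e\in\Z-\{0\}$ arises in this way. By induction on the number of factors, $S$ vanishes on all products of $w^r$ with power sums. These span the symmetric Laurent polynomials.
\end{proof}

\end{document}
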